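# Lebesgue approximation of $(2,\beta)$-superprocesses: all times, exact rates, and stable fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract:** Consider a locally finite $(2,\beta)$-superprocess $\xi$ in $\mathbb R^d$, where $\beta<1$ and $d\ge 2/\beta$. We show that normalized Lebesgue measure on the $\varepsilon$-neighborhood of $\operatorname{supp}\xi_t$ converges a.s. to $\xi_{t-}$, simultaneously for all $t>0$. At a fixed time we find the exact size of the error. It has a conditionally stable limit law of index $1+\beta-2/d$, and its a.s. upper functions are characterized by an integral test. The proofs use a martingale representation of the neighborhood measures.

*MSC subject classifications:* 60J68, 60F05, 60F15.

*Key words and phrases:* Super-Brownian motion, stable branching, neighborhood measure, hitting asymptotics, stable limit law, integral test.

## 1. Introduction

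A *$(2,\beta)$-superprocess* in $\mathbb R^d$ is a measure-valued strong Markov process $\xi=(\xi_t)$ with rcll paths and Laplace functional $E_\mu e^{-\xi_tf}=e^{-\mu w_t}$, where $w$ solves the *evolution equation* $\dot w=\frac12\Delta w-w^{1+\beta}$, $w_0=f$. Throughout the paper,
$$0<\beta<1,\qquad d\ge 2/\beta .$$
The initial measure $\mu$ may be infinite. We only assume that $\mu p_t<\infty$ for all $t>0$, where $p_t$ is the Brownian transition density. This is equivalent to local finiteness of $\xi$ [8, Lemma 2.5].

Let $\xi_t^\varepsilon$ be Lebesgue measure restricted to the open $\varepsilon$-neighborhood of $\operatorname{supp}\xi_t$. For binary branching and $d\ge3$, Tribe [17] proved that a suitable multiple of $\xi_t^\varepsilon$ converges to $\xi_t$, and Perkins [16] recovered the process from its support at all times. Kallenberg [13] treated $d=2$, and Delmas [4] treated the range. For $\beta<1$ and $d>2/\beta$, He [8, Theorem 5.2] proved that
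$$\varepsilon^{2/\beta-d}\xi_t^\varepsilon\to c_{\beta,d}\,\xi_t\quad\text{vaguely, a.s. and in }L^1,\text{ for each fixed }t>0 .$$
The fixed-time approximation is carried beyond stable branching in [9]. We know of no published rate, limit law, or statement at all times when $\beta<1$.

We sharpen He's theorem in two directions. Let $q_\varepsilon=c_{\beta,d}\,\varepsilon^{d-2/\beta}$ when $d>2/\beta$. When $d=2/\beta$, let $q_\varepsilon\asymp|\log\varepsilon|^{-d/2}$ be given by (7) below.

First, Theorem 5.1 removes the restriction to a fixed time: almost surely,
$$q_\varepsilon^{-1}\xi_t^\varepsilon\to\xi_{t-}\quad\text{for all }t>0 .$$
So the approximation of $\xi_t$ fails exactly at the jump times.

Second, we determine the error at a fixed time. Put
$$\alpha=1+\beta-\frac2d\in[1,2),\qquad \rho_\varepsilon=q_\varepsilon^{2/(d\alpha)} .$$
Thus $\rho_\varepsilon\asymp|\log\varepsilon|^{-1}$ when $d=2/\beta$, and otherwise
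$$\rho_\varepsilon\asymp\varepsilon^\gamma,\qquad \gamma=\frac{2(d-2/\beta)}{d(1+\beta)-2}.$$
Theorem 6.2 shows that $(\xi_t-q_\varepsilon^{-1}\xi_t^\varepsilon)/\rho_\varepsilon$ converges in law to a spectrally positive $\alpha$-stable noise with control measure $\xi_t$. It also gives the asymptotic mean error. Theorem 6.3 shows that the error is a.s. $o(\rho_\varepsilon\, g(|\log\rho_\varepsilon|))$ if and only if $\int^\infty g^{-\alpha}<\infty$, for nondecreasing $g$. These two theorems allow measurable test functions. The range of dimensions cannot be enlarged: for $d<2/\beta$ the measure $\xi_t$ is absolutely continuous [5], so its support has positive volume whenever $\xi_t\neq0$.

The index $\alpha$ is smaller than the branching index $1+\beta$, for the following informal reason. A jump of size $r$ at time $t-h$ should contribute a volume $q_\varepsilon r$, but its offspring only spread over a volume of order $h^{d/2}$. The largest jump in the last $h$ units of time has size $r\approx h^{1/(1+\beta)}$. The two volumes match when $r\approx\rho_\varepsilon$, and such jumps dominate the error.

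The proof in [8] truncates the jumps and follows the second-moment method of [13]. We keep all jumps and write $\xi_t^\varepsilon$ as a stochastic integral. Jump martingales and one-sided exponential bounds were used in a similar way in [6] to study densities. Our fluctuation problem is analogous to the one solved by Le Gall [14] for the Wiener sausage. Section 2 contains martingale estimates, Sections 3 and 4 deal with hitting probabilities, and Sections 5 and 6 contain the main results.

We write $B_x^r$ for an open ball and $T_tf=p_t*f$. The symbol $\|\cdot\|$ denotes the supremum norm or the total mass, and $\|\cdot\|_1$ is the norm of $L^1(dx)$. The relations $\lesssim$ and $\asymp$ hold up to constant factors. We often drop the subscript of $q_\varepsilon$ and $\rho_\varepsilon$. Finally,
$$\kappa=\frac{d\beta}2-1\ge0,\qquad \varphi(x)=e^{-x}-1+x .$$
For $x\ge0$ we have $\varphi(x)\asymp x\wedge x^2$, $\varphi(x)\le x^{1+\beta}$, and $\varphi(x)\le x\varphi'(x)\le2\varphi(x)$.

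## 2. Jumps and martingale estimates

In this section $\mu$ is finite. We recall some standard facts (see [1, Section 6.1] and [15, Chapter 7]). The jumps of $\xi$ have the form $\Delta\xi_s=r\delta_y$, and their point process $N$ has compensator
$$\hat N(ds,dr,dy)=ds\,\nu(dr)\,\xi_s(dy),\qquad \nu(dr)=\frac{\beta(1+\beta)}{\Gamma(1-\beta)}\,r^{-2-\beta}dr .$$
Here $\int\varphi(xr)\,\nu(dr)=x^{1+\beta}$. With $\tilde N=N-\hat N$, every bounded measurable $f$ satisfies
$$\xi_tf=\mu T_tf+\int_{s\le t}r\,T_{t-s}f(y)\,d\tilde N .\tag{1}$$
The total mass is a nonnegative martingale, so $\xi^*=\sup_s\|\xi_s\|<\infty$ a.s. Also, $\xi_t$ is the sum of a Poisson number of i.i.d. clusters, and this number has mean $(\beta t)^{-1/\beta}\|\mu\|$ [2, Section 3]. The filtration of $\xi$ is denoted by $(\mathcal F_s)$.

Let $H$ be predictable and bounded above, with $\int(|H|\wedge H^2)\,d\hat N<\infty$. The exponential local martingale associated with $H$ gives
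$$E\exp\Big(\int H\,d\tilde N-\int\varphi(-H)\,d\hat N\Big)\le1 .\tag{2}$$

The first lemma controls many integrals at once, at a logarithmic cost.

**Lemma 2.1** *Let $H_1,\dots,H_n$ and $G\ge0$ be predictable, with $|H_i(s,r,y)|\le rG_s(y)$ and $\sigma^{1+\beta}:=E\int\xi_s(G_s^{1+\beta})\,ds<\infty$. Then*
$$E\max_{i\le n}\Big|\int H_i\,d\tilde N\Big|\lesssim\sigma\log(2n).$$

*Proof:* Put $V=\int\xi_s(G_s^{1+\beta})\,ds$ and fix $\lambda>0$. Split the $i$th integral as $X_i'+X_i''$, according as $rG\le\lambda$ or $rG>\lambda$. Then
$$E\max_i|X_i''|\le2E\int_{rG>\lambda}rG\,d\hat N\lesssim\lambda^{-\beta}\sigma^{1+\beta}.$$
Since $\int_{rG\le\lambda}(rG/\lambda)^2d\hat N\lesssim\lambda^{-1-\beta}V$, inequality (2) gives $P\{|X_i'|>x\lambda,\ V\le\lambda^{1+\beta}\}\lesssim e^{-x}$. Hence
$$P\{\max_i|X_i'+X_i''|>(1+x)\lambda\}\lesssim(\sigma/\lambda)^{1+\beta}+ne^{-x}.$$
For $a\ge1$ take $\lambda=a\sigma$ and $x=\log(na^2)$. The right side is then $O(a^{-1-\beta})$, and integration of this tail bound gives the claim. □

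**Lemma 2.2** *Fix $t,C>0$ and a bounded measurable $f$. Let $0<h\le t/2$ and $s\in[t-h,t]$, and let $k$ be a probability measure with $\int|x|\,k(dx)\le C\sqrt h$. Then*

(i) $E|\xi_s(k*f)-\xi_tf|\lesssim(1+\|\mu\|)\,\|f\|\sqrt h$,

(ii) *for any Lipschitz function $F$, we have $E|\xi_sF(k*f)-\xi_tF(f)|\to0$ as $h\to0$, uniformly in $s$ and $k$.*

*Proof:* (i) For $u<t$ put $g_u=1\{u\le s\}\,T_{s-u}(k*f)-T_{t-u}f$. Then
$$\|g_u\|\lesssim\|f\|\,\big(h/(t-u)\big)^{1/2}.$$
This is trivial when $t-u\le2h$. Otherwise both terms are averages of translates of $T_{s-u}f$ over mean distances $O(\sqrt h)$, and $\|\nabla T_{s-u}f\|\lesssim\|f\|(t-u)^{-1/2}$. By (1), the difference in (i) equals $\mu g_0+\int rg_u(y)\,\tilde N(du,dr,dy)$. Now apply Lemma 2.1, noting that $(1+\beta)/2<1$.

(ii) Since $p_s\lesssim p_t$,
$$E|\xi_sF(k*f)-\xi_sF(f)|\lesssim\int k(dx)\int|f(y-x)-f(y)|\,(\mu*p_t)(y)\,dy .$$
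The inner integral is bounded and tends to $0$ as $x\to0$. It remains to apply (i) to $F(f)$ with $k=\delta_0$. □

## 3. Hitting bounds and neighborhood measures

Define $v_\varepsilon(t,x)=-\log P_{\delta_x}\{\xi_tB_0^\varepsilon=0\}$ and $v=v_1$. By the branching and scaling properties,
$$P_\mu\{\xi_tB_x^\varepsilon=0\}=e^{-(\mu*v_\varepsilon(t))(x)},\qquad v_\varepsilon(t,x)=\varepsilon^{-2/\beta}v(t/\varepsilon^2,x/\varepsilon).$$
The function $v_\varepsilon$ is radial, increases with $\varepsilon$, and is bounded by $(\beta t)^{-1/\beta}$. By the Markov property and parabolic regularity, it solves the evolution equation classically for $t>0$, and the derivatives involved are bounded away from $t=0$.

The following bounds are of a well-known type (cf. [3, 12, 18]). We include the short proof, which uses Iscoe's method.

**Lemma 3.1**

(i) *If $\mu B_0^{2r}=0$, then*
$$-\log P_\mu\{\xi_sB_0^r=0\text{ for all }s\le h\}\lesssim r^{-2/\beta}\int e^{-(|y|-2r)^2/2h}\mu(dy).$$

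(ii) *$v(t,x)\lesssim p_{2t}(x)$ for $t\ge1$.*

(iii) *For finite $\mu$ and $0<t_0<t_1$, the set $\bigcup_{t\in[t_0,t_1]}\operatorname{supp}\xi_t$ is a.s. bounded.*

(iv) *Write $\xi=\xi'+\xi''$, with independent terms started from the restrictions $\mu',\mu''$ of $\mu$ to $B_0^a$ and its complement. For any bounded $B$ and $t>0$, we have $P\{\xi_s''B>0\text{ for some }s\le t\}\to0$ as $a\to\infty$.*

*Proof:* (i) Choose a smooth $g\ge0$ with $\{g>0\}=B_0^r$. By [11], $E_\mu\exp(-\lambda\int_0^h\xi_sg\,ds)=e^{-\mu w_h}$, where $\dot w=\frac12\Delta w-w^{1+\beta}+\lambda g$ and $w_0=0$. On the half-space $\{y_1>r\}$, the function $C_0(y_1-r)^{-2/\beta}$ with $C_0^\beta=(2+\beta)/\beta^2$ is a stationary solution. It dominates $w$ by the comparison principle. On $\{y_1>2r\}$, the function $w$ is a bounded subsolution of the heat equation. The reflection principle therefore gives
$$w_h(y)\le C_0r^{-2/\beta}e^{-(y_1-2r)^2/2h},\qquad y_1\ge2r.$$
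The same holds in every direction. Let $\lambda\to\infty$ and use the right continuity of $\xi_sg$. The endpoint $s=h$ is included by approximating $h$ from above.

(ii) By (i) and the bound $v(1)\le\beta^{-1/\beta}$, we have $v(1)\lesssim p_2$. So $v(t)\le T_{t-1}v(1)\lesssim p_{t+1}\lesssim p_{2t}$.

(iii) By (ii), the $\sqrt{t_0}$-neighborhood of $\operatorname{supp}\xi_{t_0}$ has finite mean volume, so this support is bounded. Apply the Markov property at $t_0$, part (i), and the Borel–Cantelli lemma to a lattice of balls covering $\mathbb R^d$.

(iv) This follows from (i), since $\mu p_{2t}<\infty$. □

The decompositions in (iv), for integer $a$, can be realized on one probability space by adding independent processes started from annuli. We use them to reduce local statements to finite $\mu$.

Over short times, the neighborhood measures are concentrated around their means.

**Lemma 3.2** *For finite $\mu$, $\|f\|\le1$, $\varepsilon^2\le h\le1$, and $p\ge2$,*
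$$\big\|\xi_h^\varepsilon f-E_\mu\xi_h^\varepsilon f\big\|_{L^p(P_\mu)}\lesssim p^{2+d/2}\,h^{d/2-1/(2\beta)}(1+\|\mu\|)^{1/2}.$$

*Proof:* A cluster of age $h$ rooted at $0$ charges $B_x^{\sqrt h}$ with probability $\beta^{1/\beta}v(1,x/\sqrt h)\lesssim e^{-|x|^2/4h}$. By Minkowski's inequality, the volume of its $\sqrt h$-neighborhood has $L^p$ norm $\lesssim(ph)^{d/2}$.

Write $\xi$ as a sum of $n=\lceil\|\mu\|h^{-1/\beta}\rceil$ independent processes started from $\mu/n$. Let $V_i$ be the volume of the $\varepsilon$-neighborhood of the $i$th support at time $h$. Each process has a Poisson number of clusters with mean at most $\beta^{-1/\beta}$, and this number has $L^p$ norm $O(p)$. Hence $\|V_i\|_{L^p}\lesssim p\,(ph)^{d/2}$.

Reveal the $n$ processes one at a time. The $i$th increment of the Doob martingale of $\xi_h^\varepsilon f$ is bounded by $V_i+EV_i$. Burkholder's inequality, whose constant is $O(p)$, bounds the left side by a multiple of $p\sqrt n\,\|V_1\|_{L^p}$. □

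For finite $\mu$, bounded measurable $f$, and $s\le t-\varepsilon^2$, put
$$U_s=\xi_s*v_\varepsilon(t-s),\qquad M_s=E[\xi_t^\varepsilon f\,|\,\mathcal F_s]=\int f\,(1-e^{-U_s})\,dx .$$

**Lemma 3.3** *Let $\mu$ be finite.*

(i) *On $[0,t-\varepsilon^2]$, the process $M-M_0$ is the $\tilde N$-integral of*
$$\int f(x)\,e^{-U_{s-}(x)}\big(1-e^{-rv_\varepsilon(t-s,x-y)}\big)\,dx .$$

(ii) *For any bounded integrable $g\ge0$,*
$$E\int\varphi(\xi_s*g)\,dx\le(1+\|\mu\|)^2\,\|g\|_1\Big(\|T_sg\|^\beta+\int_0^s\|T_ug\|^\beta du\Big).$$

*Proof:* (i) Fix $x$ and write $b_s=v_\varepsilon(t-s,x-\cdot)$. The martingale problem for $\xi$ and the evolution equation give
$$dU_s(x)=\xi_s(b_s^{1+\beta})\,ds+\int rb_s(y)\,\tilde N(ds,dr,dy).$$
In Itô's formula for $1-e^{-U_s(x)}$ the drift terms cancel, because $\int\varphi(rb)\,\nu(dr)=b^{1+\beta}$. What remains is the $\tilde N$-integral of $e^{-U_{s-}(x)}(1-e^{-rb_s(y)})$.

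Now integrate against $f(x)\,dx$. When $f$ has bounded support, use the ordinary Fubini theorem on $\{r>1\}$ and its $L^2$ stochastic version on $\{r\le1\}$. The general case follows by dominated convergence, since $\|b_s\|_1$ is bounded by Lemma 3.1(ii).

(ii) Let $w$ solve the evolution equation with $w_0=g$. Then
$$E\varphi(\xi_s*g)=\varphi(\mu*w_s)+\mu*(T_sg-w_s),\qquad \|T_sg-w_s\|_1=\int_0^s\|w_u^{1+\beta}\|_1\,du .$$
Integrate in $x$, and use $\varphi(x)\le x^{1+\beta}$ and $w_u\le T_ug$. □

## 4. Hitting asymptotics

We need the behavior of $v(t)$ and of its mass $m(t)=\|v(t)\|_1$ for large $t$. The leading terms for such equations are classical (see [7, 10] and [8, Lemma 4.2]), but we also need error bounds. When $\kappa=0$, define
$$A=\frac{(1+\beta)^{-d/2}}{2\pi},\qquad J=\int_0^{\beta^2/(1+\beta)^2}\frac{(1-x)^{-d/2}-1}{x}\,dx,$$
$$\chi_t=A\int_0^t\big(p_t-p_{t-s\beta/(1+\beta)}\big)\frac{ds}s .$$
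Note that $\chi_t(x)=t^{-d/2}\chi_1(x/\sqrt t)$, $\int\chi_t\,dx=0$, and $|\chi_t|\lesssim p_{2t}$.

**Lemma 4.1** *For $t\ge1$ we have $\|v(t)\|\lesssim m(t)\,t^{-d/2}$. Furthermore:*

(i) *If $\kappa>0$, then $m(t)$ decreases to a constant $c_{\beta,d}>0$, and $\|v(t)-c_{\beta,d}\,p_t\|_1\lesssim t^{-\theta}$ for any fixed $\theta\in(0,\kappa\wedge1)$.*

(ii) *If $\kappa=0$, there is a constant $c_0$ such that, as $t\to\infty$,*
$$\big\|v(t)-m(t)p_t-m(t)^{1+\beta}\chi_t\big\|_1\lesssim m(t)^{1+3\beta/2},$$
$$m(t)^{-\beta}=\beta A\log t-(1+\beta)AJ\log\log t+c_0+o(1).$$

*Proof:* For an even function $g$, put $\mathcal R_{s,t}g=T_{t-s}g-(\int g\,dx)\,p_t$. Then
$$\|\mathcal R_{s,t}g\|_1\lesssim t^{-1}\int(s+|x|^2)\,|g(x)|\,dx,\qquad0\le s\le t .\tag{3}$$
This is trivial for $s\ge t/2$. For $s<t/2$ it follows from the bounds $\|p_{t-s}-p_t\|_1\lesssim s/t$ and $\|p_u(\cdot+x)+p_u(\cdot-x)-2p_u\|_1\lesssim|x|^2/u$.

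Write $g_s=v(s)^{1+\beta}$ and $w_t=v(t)-m(t)p_t$. Duhamel's formula gives $m'(t)=-\|g_t\|_1$ and
$$w_t=\mathcal R_{1,t}v(1)-\int_1^t\mathcal R_{s,t}\,g_s\,ds .\tag{4}$$
By Lemma 3.1(ii), we have $-m'(t)\le\|v(t)\|^\beta m(t)\lesssim t^{-1-\kappa}m(t)$. In particular $m(t/2)\lesssim m(t)$ for $t\ge2$, and the first assertion follows from $v(t)\le T_{t/2}v(t/2)$.

(i) The bound on $m'$ shows that $c_{\beta,d}=\lim m(t)>0$ and $m(t)-c_{\beta,d}\lesssim t^{-\kappa}$. By (3), (4), and Lemma 3.1(ii),
$$\|w_t\|_1\lesssim t^{-1}\Big(1+\int_1^ts^{-\kappa}ds\Big)\lesssim t^{-\theta}.$$

(ii) The first assertion gives $-m'\lesssim m^{1+\beta}/t$. Thus $m(t)^{-\beta}-m(s)^{-\beta}\lesssim\log(t/s)$, and so
$$m(t)\le m(s)\lesssim m(t)\,(1+\log(t/s))^{1/\beta},\qquad1\le s\le t .\tag{5}$$
Consequently $1+\int_1^tm(s)^ads\lesssim t\,m(t)^a$ for each $a>0$. Integrating $\dot v\le\frac12\Delta v$ against $|x|^2$ and $|x|^4$, we obtain
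$$\int|x|^{2i}v(t,x)\,dx\lesssim t^i\,m(t),\qquad i=1,2 .$$
So half of the mass of $v(t)$ lies in a ball of radius $O(\sqrt t)$, and Hölder's inequality gives $-m'\gtrsim m^{1+\beta}/t$. Hence $m(t)^{-\beta}\asymp\log t$ for large $t$.

The moment bounds also give $\int(s+|x|^2)g_s\,dx\lesssim m(s)^{1+\beta}$. Using (3), (4), and then the identity $w_t=T_{t/2}w_{t/2}-\int_{t/2}^t\mathcal R_{s,t}g_s\,ds$, we get
$$\|w_t\|_1\lesssim m(t)^{1+\beta},\qquad\|w_t\|\lesssim m(t)^{1+\beta}t^{-d/2}.\tag{6}$$
By Cauchy's inequality, $\int(s+|x|^2)|w_s|\,dx\lesssim s\,m(s)^{1+\beta/2}$.

We now make three changes in (4), and estimate each in $L^1$ by (3) and (5).

- Replace $g_s$ by $(m(s)p_s)^{1+\beta}$. The two differ by $O(m(s)^\beta s^{-1}|w_s|)$, so the cost is $O(m(t)^{1+3\beta/2})$.
- Replace $m(s)^{1+\beta}$ by $m(t)^{1+\beta}$. These differ by $O(m(s)^{1+2\beta}\log(t/s))$, so the cost is $O(m(t)^{1+2\beta})$.
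- Drop the first term and extend the integral to $[0,t]$. The cost is $O(1/t)$.

Since $p_s^{1+\beta}=As^{-1}p_{s/(1+\beta)}$, the resulting expression is $m(t)^{1+\beta}\chi_t$. This proves the first formula.

From $\int p_1^\beta p_s\,dx=(2\pi)^{-1}(1+\beta s)^{-d/2}$ we get $\int p_1^\beta\chi_1\,dx=-A^2J$. Expand $(mp_t+w_t)^{1+\beta}$ to first order in $w_t$. The remainder is at most $|w_t|^{1+\beta}$, so (6) and the first formula yield
$$t\,(m^{-\beta})'=\beta A-\beta(1+\beta)A^2J\,m^\beta+O(m^{\beta+\eta}),\qquad\eta=\tfrac\beta2\wedge\beta^2 .$$
One integration gives $m^{-\beta}=\beta A\log t+O(\log\log t)$. Substituting this, we see that $t\,(m^{-\beta})'$ equals $\beta A-(1+\beta)AJ/\log t$, up to a term that is integrable at infinity with respect to $dt/t$. A second integration completes the proof. □

We can now specify the normalization. Put
$$\Phi(z)=\int\varphi(zp_1(x))\,dx\asymp z\wedge z^2,\qquad \ell=\log(1/\varepsilon),$$
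and define
$$q_\varepsilon=\begin{cases}c_{\beta,d}\,\varepsilon^{d-2/\beta},&\kappa>0,\\[1mm]\big(2\beta A\,\ell-(1+\beta)(\beta+J)A\log\ell+c_2\big)^{-d/2},&\kappa=0,\end{cases}\tag{7}$$
where
$$c_1=\beta\int\Phi\log\Phi\,d\nu,\qquad c_2=c_0-\beta c_1-(1+\beta)A\big(J\log2+\beta\log(2\beta A)\big).$$
For small $\varepsilon$, both $q$ and $\rho=q^{2/(d\alpha)}$ are continuous and strictly increasing. When $\kappa=0$, we have $\alpha=1$ and $\rho=q^\beta$.

**Corollary 4.2**

(i) *If $\kappa>0$ and $\theta\in(0,\kappa\wedge1)$, then $\|q^{-1}v_\varepsilon(h)-p_h\|_1\lesssim(\varepsilon^2/h)^\theta$ for $h\ge\varepsilon^2$.*

(ii) *If $\kappa=0$ and $t>0$ is fixed, then as $\varepsilon\to0$, uniformly for $\rho^9\le h\le t$,*
$$\big\|q^{-1}v_\varepsilon(h)-(1-\rho L_\varepsilon(h))\,p_h-\rho\chi_h\big\|_1\lesssim\rho^{3/2},$$
*for some numbers $L_\varepsilon(h)=A\log(h/\rho^{1+\beta})+c_1+o(1)$.*

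*In both ranges, $\|v_\varepsilon(h)\|_1\lesssim q$ and $\|v_\varepsilon(h)\|\lesssim qh^{-d/2}$.*

*Proof:* Apply the scaling relation to Lemma 4.1. In case (ii), define $L_\varepsilon(h)$ by $m(h/\varepsilon^2)=q\,(1-\rho L_\varepsilon(h))$. Its expansion follows from
$$m(h/\varepsilon^2)^{-\beta}=\rho^{-1}+\beta A\log(h/\rho^{1+\beta})+\beta c_1+o(1),$$
which holds by the choice of $c_2$. □

## 5. Lebesgue approximation at all times

For $f\ge0$, the martingale $M$ has only positive jumps. Its downward deviations are therefore unlikely enough to permit a union bound over a fine grid of times.

**Theorem 5.1** *Let $\xi$ be a locally finite $(2,\beta)$-superprocess in $\mathbb R^d$ with $\beta<1$ and $d\ge2/\beta$. Then a.s., simultaneously for all $t>0$,*
$$q_\varepsilon^{-1}\xi_t^\varepsilon\to\xi_{t-}\quad\text{vaguely as }\varepsilon\to0 .$$
*If $\mu$ is finite, the convergence is weak.*

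*Proof:* By Lemma 3.1(iii)–(iv) and separability, it suffices to treat a finite $\mu$, a time interval $[t_0,t_1]\subset(0,\infty)$, and one continuous $f$ with compact support and $0\le f\le1$. For large $n$, put $\varepsilon=1/n$, $\ell=\log n$, and
$$\mathcal T_n=n^{-8}\mathbb Z\cap[t_0/2,2t_1],\qquad h_1=\ell^{-(1+\beta)/2},\qquad h_0=\begin{cases}\varepsilon^2\ell,&\kappa>0,\\ \ell^{-8},&\kappa=0.\end{cases}$$
We first show that a.s., uniformly in $t\in\mathcal T_n$,
$$\xi_{t-h_1}f-o(1)\le q^{-1}\xi_t^\varepsilon f\le\xi_{t-h_0}f+o(1).\tag{8}$$

Apply Lemma 3.2 at time $t-h_0$ with $p=\ell$. By Markov's inequality, outside an event of probability $n^{-10}$,
$$q^{-1}|\xi_t^\varepsilon f-M_{t-h_0}|\lesssim q^{-1}\ell^{2+d/2}h_0^{d/2-1/(2\beta)}(1+\xi^*)^{1/2}.$$
The deterministic factor is of order $\varepsilon^{1/\beta}$ times a power of $\ell$ when $\kappa>0$, and of order $\ell^{2-2/\beta}$ when $\kappa=0$. In both cases it tends to $0$.

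By Lemma 3.3(i) and Corollary 4.2, we have $q^{-1}(M_{t-h_0}-M_{t-h_1})=\int H\,d\tilde N$ with $0\le H\lesssim r$. Apply (2) to $-\lambda H$, where $\lambda=(\ell/h_1)^{1/(1+\beta)}$. Outside an event of probability $n^{-10}$,
$$-\int H\,d\tilde N\lesssim\frac{\ell+\lambda^{1+\beta}h_1\xi^*}{\lambda}=(1+\xi^*)(\ell^\beta h_1)^{1/(1+\beta)}\to0 .$$
By the Borel–Cantelli lemma, both estimates hold a.s. for all large $n$ and all $t\in\mathcal T_n$.

Corollary 4.2 and the uniform continuity of $f$ give, uniformly in $t$,
$$q^{-1}\int f\,U_{t-h_i}\,dx=\xi_{t-h_i}f+o(1),\qquad i=0,1.$$
Moreover, $\|U_{t-h_1}\|\lesssim\xi^*qh_1^{-d/2}\to0$. Since $U(1-U)\le1-e^{-U}\le U$, this proves (8).

To pass between grid times, cover the $1$-neighborhood of $\operatorname{supp}f$ by $O(n^{4d})$ balls $B_x^r$ with $r=n^{-4}$. Fix one such ball and two consecutive times $t'<t''$ in $\mathcal T_n$. Let $\sigma$ be the first time $s\in[t',t'']$ at which $\|\xi_s\|\le n$ and $\xi_sB_x^{nr}=0$. These conditions define a weakly closed set of measures, so they hold at $\sigma$ when such a time exists. By the strong Markov property and Lemma 3.1(i),
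$$P\{\xi_sB_x^r>0\text{ for some }s\in[\sigma,t'']\}\lesssim n\,r^{-2/\beta}e^{-(n-2)^2/2}.$$
This is summable over all balls, all grid intervals, and all $n$. Hence the following holds a.s. for large $n$. Whenever $t'\le s\le s'\le t''$, every point of $\operatorname{supp}\xi_{s'}$ in the $1$-neighborhood of $\operatorname{supp}f$ lies within distance $(n+1)n^{-4}$ of $\operatorname{supp}\xi_s$. It follows that
$$\xi_{t''}^{1/n}f\le\xi_t^{1/(n-1)}f,\qquad\xi_t^{1/(n+1)}f\le\xi_{t'}^{1/n}f,\qquad t\in[t',t''].$$

For any $t\in[t_0,t_1]$, the times $t''-h_1$ and $t'-h_0$ tend to $t$ strictly from the left. Also $q_{1/(n+1)}/q_{1/n}\to1$. Thus (8) gives $q_\varepsilon^{-1}\xi_t^\varepsilon f\to\xi_{t-}f$ along $\varepsilon=1/n$. The monotonicity of $\xi_t^\varepsilon f$ in $\varepsilon$ gives the full limit. □

## 6. Fluctuations and exact rates

Fix $t>0$. Call $f$ *admissible* if it is bounded and measurable, and has bounded support in case $\mu$ is infinite. We study the error
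$$D_\varepsilon f=\xi_tf-q_\varepsilon^{-1}\xi_t^\varepsilon f .$$
Until the end of the proof of Lemma 6.1, let $\mu$ be finite and $\|f\|\le1$. The constants there may depend on $t$, but not on $\mu$ or $f$.

The main part of the error will be the $\tilde N$-integral of
$$H_\varepsilon(s,r,y)=q^{-1}\int f(x)\,\varphi\big(rq\,p_h(x-y)\big)\,dx,\qquad h=t-s .$$
Introduce the variables
$$u=\frac{h^{d/2}}{q\rho}=\Big(\frac h{\rho^{1+\beta}}\Big)^{d/2},\qquad z=\frac{rq}{h^{d/2}},\qquad j=u\,\Phi(z).$$
Then $r=\rho uz$, and
$$H_\varepsilon=\rho\,j\,f_{h,z}(y),\qquad dh\,\nu(dr)=\tfrac2d\,u^{-1-\alpha}du\,\nu(dz)=:\Pi(du,dz).\tag{9}$$
Here $f_{h,z}=k_{h,z}*f$, where the probability density
$$k_{h,z}(x)=h^{-d/2}\varphi\big(zp_1(x/\sqrt h)\big)/\Phi(z)$$
satisfies $k_{h,z}\lesssim p_h$, uniformly in $z$. The image of $\Pi$ under $j$ is
$$\Lambda\,j^{-1-\alpha}dj,\qquad\Lambda=\tfrac2d\int\Phi^\alpha d\nu .\tag{10}$$
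The constant $\Lambda$ is finite because $\alpha<1+\beta<2\alpha$. When $\kappa=0$, it equals $\beta\int p_1^{1+\beta}dx=\beta A$.

Next we choose a time window. For large $n$, define $\varepsilon_n$ by $\rho_{\varepsilon_n}=e^{-n}$, and put $q_n=q_{\varepsilon_n}$ and $I_n=(\varepsilon_{n+1},\varepsilon_n]$. On $I_n$ we have $q\asymp q_n$ and $\rho\asymp e^{-n}$. Fix $b\in(\beta,1+\beta)$. When $\kappa>0$, choose $b$ together with $\theta\in(0,\kappa\wedge1)$ so that
$$\theta\,(1+\beta+1/\kappa-b)>1 .$$
This is possible because $(\kappa\wedge1)(1+1/\kappa)>1$. Put $\overline h=e^{-bn}$ and
$$\underline h=\varepsilon_n^2,\quad\omega_n(h)=(\varepsilon_n^2/h)^\theta\quad(\kappa>0);\qquad\underline h=e^{-4n},\quad\omega_n(h)=ne^{-n}\quad(\kappa=0).$$
For $\kappa>0$ we have $\varepsilon_n^2\asymp e^{-(1+\beta+1/\kappa)n}$. So in both cases there is an $\eta>0$ such that
$$\underline h+\int_{\underline h}^{\overline h}\omega_n(h)\,dh\lesssim e^{-(1+\beta+\eta)n},\qquad q_n^{-1}\underline h^{\,d/2-1/(2\beta)}\lesssim e^{-(1+\eta)n}.\tag{11}$$
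When $\kappa>0$, also $\omega_n(\overline h)\lesssim e^{-(1+\eta)n}$. The value of $\eta$ may be decreased below.

For $\varepsilon\in I_n$, *all integrals with respect to $N$, $\hat N$, and $\tilde N$ are from now on taken over $s_0<s\le s_1$*, where $s_0=t-\overline h$ and $s_1=t-\underline h$. This corresponds to a range $\underline u\le u<\overline u$, where $\underline u\to0$ and $\overline u\to\infty$ exponentially in $n$. When $\kappa=0$, dominated convergence gives
$$\begin{aligned}\int_{\underline u\le u<\overline u,\ j>1}j\,d\Pi&=\beta\int\Phi\,\big[\log^+(\overline u\Phi)-\log^+(\underline u\Phi)\big]\,d\nu\\&=A\log(\overline h/\rho^{1+\beta})+c_1+o(1).\end{aligned}\tag{12}$$

Define $R_\varepsilon$ by the decomposition
$$D_\varepsilon f=Z_\varepsilon+Y_\varepsilon+Q_\varepsilon+R_\varepsilon,$$
where
$$Z_\varepsilon=\int H_\varepsilon\,d\tilde N,\qquad Y_\varepsilon=\xi_{s_0}\big((p_{\overline h}-q^{-1}v_\varepsilon(\overline h))*f\big),\qquad Q_\varepsilon=q^{-1}\int f\,\varphi(U_{s_0})\,dx .$$

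**Lemma 6.1** *There is an $\eta>0$ with the following properties.*

(i) *For large $n$ and any set $S\subset I_n$ of at most $e^{3n}$ points,*
$$E\max_{\varepsilon\in S}|R_\varepsilon|\lesssim(1+\|\mu\|)^2e^{-(1+\eta)n}.$$

(ii) *If $\kappa>0$, the same bound holds for $Y_\varepsilon$ and $Q_\varepsilon$.*

(iii) *If $\kappa=0$, then a.s. $Y_\varepsilon=O(\rho|\log\rho|)$ and $Q_\varepsilon=o(\rho)$ as $\varepsilon\to0$.*

*Proof:* Let $\varepsilon\in I_n$ and $\underline h\le h\le\overline h$. By Corollary 4.2,
$$\|q^{-1}v_\varepsilon(h)-p_h\|_1\lesssim\omega_n(h),\tag{13}$$
and $\|T_av_\varepsilon(h)\|\lesssim q\,(a+h)^{-d/2}$ for $a\ge0$. Since $q_n^\beta\int_0^t(a+h)^{-1-\kappa}da\lesssim\omega_n(h)$, Lemma 3.3(ii) gives, for $s\in[t/2,t]$ and $\lambda>0$,
$$E\int\varphi\big(\lambda\,\xi_s*v_{\varepsilon_n}(h)\big)\,dx\lesssim(1+\|\mu\|)^2\lambda^{1+\beta}q_n\,\omega_n(h).\tag{14}$$

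(i) Put $D(s)=E[D_\varepsilon f\,|\,\mathcal F_s]=\xi_sT_{t-s}f-q^{-1}M_s$. Then $D(s_0)=Y_\varepsilon+Q_\varepsilon$, and so
$$R_\varepsilon=\big(\xi_tf-\xi_{s_1}T_{\underline h}f\big)-q^{-1}\big(\xi_t^\varepsilon f-M_{s_1}\big)+\big(D(s_1)-D(s_0)-Z_\varepsilon\big).$$
The first term does not depend on $\varepsilon\in I_n$. By (1) and Lemma 2.1, its $L^1$ norm is $\lesssim(\|\mu\|\underline h)^{1/(1+\beta)}$. By Lemma 3.2, applied conditionally on $\mathcal F_{s_1}$, the maximal modulus of the second term has mean at most
$$C_p\,|S|^{1/p}\,q_n^{-1}\underline h^{\,d/2-1/(2\beta)}(1+\|\mu\|)^{1/2}.$$
For a large fixed $p$, both bounds have the required order by (11).

By (1) and Lemma 3.3(i), the third term is the $\tilde N$-integral of
$$q^{-1}\int f(x)\Big[\big(e^{-rv_\varepsilon}-e^{-rqp_h}\big)+\big(1-e^{-U_{s-}(x)}\big)\big(1-e^{-rv_\varepsilon}\big)\Big]dx,$$
where $v_\varepsilon=v_\varepsilon(h,x-y)$ and $p_h=p_h(x-y)$. Let $U^n$ denote $U$ for $\varepsilon=\varepsilon_n$. By (13) and monotonicity in $\varepsilon$, this integrand has modulus $\lesssim r\,(\omega_n(h)+G_s(y))$ for all $\varepsilon\in I_n$, where
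$$G_s(y)=q_n^{-1}\int\big(1-e^{-U^n_{s-}(x)}\big)\,v_{\varepsilon_n}(h,x-y)\,dx\lesssim1 .$$
Except at jump times,
$$\xi_sG_s=q_n^{-1}\int U^n_s\,\varphi'(U_s^n)\,dx\le2q_n^{-1}\int\varphi(U^n_s)\,dx .$$
Since $\omega_n$ and $G$ are bounded, (14) yields
$$E\int_{s_0}^{s_1}\xi_s\big((\omega_n(t-s)+G_s)^{1+\beta}\big)\,ds\lesssim(1+\|\mu\|)^2\int_{\underline h}^{\overline h}\omega_n(h)\,dh .$$
Lemma 2.1 and (11) now prove (i).

(ii) On $I_n$ we have
$$|Y_\varepsilon|\lesssim\|\xi_{s_0}\|\,\omega_n(\overline h),\qquad|Q_\varepsilon|\lesssim q_n^{-1}\int\varphi(U^n_{s_0})\,dx .\tag{15}$$
Use (14) and the bound on $\omega_n(\overline h)$.

(iii) The claim for $Y_\varepsilon$ follows from (15). For $Q_\varepsilon$, take $\lambda=e^{an}$ with a small $a>0$, and put
$$V_n=\int\varphi\big(\lambda\,\xi_{s_0}*v_{\varepsilon_n}(\overline h/2)\big)\,dx .$$
By (14) and the Borel–Cantelli lemma, a.s. $V_n\le n^3\lambda^{1+\beta}q_ne^{-n}$ for large $n$. Since $v_{\varepsilon_n}(\overline h)\le T_{\overline h/2}v_{\varepsilon_n}(\overline h/2)$, Jensen's inequality gives $\int\varphi(\lambda U^n_{s_0})\,dx\le V_n$ and
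$$\|\varphi(\lambda U^n_{s_0})\|\lesssim\overline h^{\,-d/2}V_n\le n^3\lambda^{1+\beta}e^{-(1+\beta-b)n/\beta}.$$
The right side tends to $0$ if $a$ is small. So eventually $\lambda U_{s_0}^n\le1$ everywhere, and then $\varphi(U^n_{s_0})\lesssim\lambda^{-2}\varphi(\lambda U^n_{s_0})$. By (15), we get $|Q_\varepsilon|\lesssim n^3\lambda^{\beta-1}e^{-n}=o(\rho)$. □

To describe the limit law, let $\vartheta(j)=1$ when $\alpha>1$, and $\vartheta(j)=1\{j\le1\}$ when $\alpha=1$. Put
$$F_j(x)=e^{ijx}-1-ijx\,\vartheta(j),\qquad\Psi(x)=\Lambda\int_0^\infty F_j(x)\,j^{-1-\alpha}dj .$$
Given $\xi$, let $\zeta$ be the independently scattered $\alpha$-stable noise with $E[e^{i\zeta f}\,|\,\xi]=\exp(\xi_t\Psi(f))$.

**Theorem 6.2** *Let $\xi$ be a locally finite $(2,\beta)$-superprocess in $\mathbb R^d$ with $\beta<1$ and $d\ge2/\beta$. Fix $t>0$ and an admissible $f$. Then as $\varepsilon\to0$:*

(i) *$\rho_\varepsilon^{-1}D_\varepsilon f\to\zeta f$ in distribution, jointly with $\xi$. More precisely, for every bounded $\sigma(\xi)$-measurable $G$,*
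$$E\big[G\exp(iD_\varepsilon f/\rho_\varepsilon)\big]\to E\big[G\exp(\xi_t\Psi(f))\big].$$

(ii) *If $d>2/\beta$, then $\rho_\varepsilon^{-1}E|D_\varepsilon f|\to E|\zeta f|<\infty$.*

(iii) *If $d=2/\beta$ and $f\ge0$, then with $\ell=\log(1/\varepsilon)$,*
$$E|D_\varepsilon f|=\frac{d+2}4\,\frac{\log\ell}{\ell}\,E\xi_tf+O(1/\ell).$$

*Proof:* We may assume that $\|f\|\le1$. First let $\mu$ be finite, and put
$$X_\varepsilon=\int\vartheta(j)\,jf_{h,z}\,d\tilde N+\int(1-\vartheta(j))\,jf_{h,z}\,dN .$$
We claim that
$$E\big|\rho^{-1}(D_\varepsilon f-Q_\varepsilon)-X_\varepsilon\big|\lesssim(1+\|\mu\|)^2\rho^\eta+o(1)\,\mu T_t|f|,\tag{16}$$
where the constant and the $o(1)$ do not depend on $\mu$. For $\kappa>0$ this follows from Lemma 6.1, since $X_\varepsilon=Z_\varepsilon/\rho$.

For $\kappa=0$, we must compare $Y_\varepsilon/\rho$ with
$$X_\varepsilon-Z_\varepsilon/\rho=\int_{j>1}jf_{h,z}\,d\hat N .$$
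By (9), (12), and Lemma 2.2(i), this integral equals $(L_\varepsilon(\overline h)+o(1))\,\xi_tf$, up to an $L^1$ error $\lesssim(1+\|\mu\|)\,n\overline h^{\,1/2}$. By Corollary 4.2(ii),
$$Y_\varepsilon/\rho=L_\varepsilon(\overline h)\,\xi_{s_0}T_{\overline h}f-\xi_{s_0}(\chi_{\overline h}*f)+O(\rho^{1/2})\|\xi_{s_0}\| .$$
The function $\chi_{\overline h}$ is a fixed multiple of the difference of two probability densities to which Lemma 2.2(i) applies. Hence $Y_\varepsilon/\rho$ equals $L_\varepsilon(\overline h)\,\xi_tf$, up to an $L^1$ error $\lesssim(1+\|\mu\|)\rho^\eta$. This proves (16).

(i) By (16) and Lemma 6.1, it is enough to consider $X_\varepsilon$. Put
$$W_\varepsilon=\int F_j(f_{h,z})\,d\hat N=\int_{\underline u\le u<\overline u}\xi_{t-h}F_j(f_{h,z})\,\Pi(du,dz).$$
For fixed $(u,z)$ we have $h=\rho^{1+\beta}u^{2/d}\to0$, so the integrand tends to $\xi_tF_j(f)$ in $L^1$ by Lemma 2.2(ii). On $[-1,1]$, we have $|F_j|\lesssim j^2\wedge j$ when $\alpha>1$, and $|F_j|\lesssim j^2\wedge1$ when $\alpha=1$. By (10) and dominated convergence, $W_\varepsilon\to\xi_t\Psi(f)$ in $L^1$.

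Let $\tau=\inf\{s:\|\xi_s\|>K\}$, and let $\mathcal E_\varepsilon$ be $\exp(iX_\varepsilon-W_\varepsilon)$ with all integrals stopped at $\tau$. This is the terminal value of an exponential local martingale bounded by $\exp(K\int(2\wedge j^2)\,d\Pi)$. So $E[\mathcal E_\varepsilon\,|\,\mathcal F_{s_0}]=1$.

For any bounded $G'$, we have $E[G'|\mathcal F_{s_0}]\to E[G'|\mathcal F_{t-}]$ in $L^1$. Since $\mathcal E_\varepsilon$ is $\mathcal F_{t-}$-measurable, it follows that $E[G'\mathcal E_\varepsilon]\to EG'$. Take
$$G'=G\,1\{\xi^*\le K\}\exp(\xi_t\Psi(f)),$$
use the convergence of $W_\varepsilon$, and let $K\to\infty$. This proves (i) for finite $\mu$. Lemma 3.1(iv) extends it to general $\mu$.

(ii) For the moment estimates we need a quantitative localization. If $\mu$ is finite, let $\mu'=\mu$. Otherwise, let $\mu'$ be the restriction of $\mu$ to $B_0^a$, where $a^2=C|\log\rho|$ for a large constant $C$, and let $\mu''=\mu-\mu'$. Primes refer to the process started from $\mu'$. Since $v_\varepsilon(t)\lesssim p_{2t}$ and $q$ is a power of $\rho$,
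$$E|D_\varepsilon f-D'_\varepsilon f|\lesssim q^{-1}\mu''T_{2t}|f|\lesssim q^{-1}e^{-a^2/16t}\le\rho^2 .$$
Also $\|\mu'\|=\rho^{-o(1)}$, because $\mu$ integrates every Gaussian density. So the right side of (16), applied to $\mu'$, tends to $0$. When $\kappa>0$, Lemma 6.1(ii) likewise gives $E|Q_\varepsilon'|=o(\rho)$.

From $k_{h,z}\lesssim p_h$ we get $E\xi'_{t-h}|f_{h,z}|\lesssim\mu T_t|f|<\infty$. Hence, by (10),
$$E\Big(\int_{j\le\lambda}jf_{h,z}\,d\tilde N'\Big)^2\lesssim\lambda^{2-\alpha},\qquad E\Big|\int_{j>\lambda}jf_{h,z}\,d\tilde N'\Big|\lesssim\lambda^{1-\alpha},\tag{17}$$
where the second bound requires $\alpha>1$. In that case the variables $X'_\varepsilon$ are uniformly integrable, and $D_\varepsilon f/\rho-X'_\varepsilon\to0$ in $L^1$. So (ii) follows from (i).

(iii) Now $Q'_\varepsilon\ge0$ and $\int_{j>1}jf_{h,z}\,dN'\ge0$. By (16) and the first bound in (17), we get $E(D'_\varepsilon f)^-=O(\rho)$. Thus $E|D_\varepsilon f|=ED'_\varepsilon f+O(\rho)$. By Corollary 4.2(ii),
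$$\begin{aligned}ED'_\varepsilon f&=\mu'\big((p_t-q^{-1}v_\varepsilon(t))*f\big)+q^{-1}\int f\,\varphi(\mu'*v_\varepsilon(t))\,dx\\&=\rho L_\varepsilon(t)\,\mu'T_tf+O\big(\rho\,\mu T_{2t}f+\rho^{3/2}\|\mu'\|+q\|\mu'\|^2\big)\\&=(1+\beta)A\,\rho|\log\rho|\;\mu T_tf+O(\rho).\end{aligned}$$
It remains to insert $\rho^{-1}=2\beta A\ell+O(\log\ell)$ and $\beta=2/d$. □

By linearity, (i) holds jointly for finitely many test functions. The limit in (ii) is positive whenever $E\xi_t|f|>0$, so the order $\varepsilon^\gamma$ is exact. We finish with the exact almost sure rate.

**Theorem 6.3** *In the setting of Theorem 6.2, let $g$ be a positive nondecreasing function on $[0,\infty)$. Then*
$$\limsup_{\varepsilon\to0}\frac{|\xi_tf-q_\varepsilon^{-1}\xi_t^\varepsilon f|}{\rho_\varepsilon\,g(|\log\rho_\varepsilon|)}=\begin{cases}0\ \text{ a.s.},&\text{if }\int_1^\infty g(x)^{-\alpha}dx<\infty,\\[1mm]\infty\ \text{ a.s. on }\{\xi_t|f|>0\},&\text{if }\int_1^\infty g(x)^{-\alpha}dx=\infty.\end{cases}$$

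*Proof:* By Lemma 3.1(iv), we may assume that $\mu$ is finite and $\|f\|\le1$. It suffices to work on $\{\xi^*\le K\}$ for a fixed $K$, where stopping at $\tau=\inf\{s:\|\xi_s\|>K\}$ changes nothing. Let $u_n,z_n,j_n$ be the variables $u,z,j$ for $\varepsilon=\varepsilon_n$.

For $x\ge0$ we have $0\le q\,\partial_q\big(q^{-1}\varphi(qx)\big)\le q^{-1}\varphi(qx)$. Hence, for $\varepsilon,\varepsilon'\in I_n$,
$$e^n|H_\varepsilon|\le j_n,\qquad e^n|H_\varepsilon-H_{\varepsilon'}|\le j_n\,|\log(q_\varepsilon/q_{\varepsilon'})| .\tag{18}$$
For $\lambda\ge1$, with all integrals stopped at $\tau$, write
$$e^nZ_\varepsilon=\int_{j_n\le\lambda}e^nH_\varepsilon\,d\tilde N+\int_{j_n>\lambda}e^nH_\varepsilon\,dN-\int_{j_n>\lambda}e^nH_\varepsilon\,d\hat N .\tag{19}$$
By (10), the stopped compensator satisfies the deterministic bounds
$$\hat N\{j_n>\lambda\}\lesssim\lambda^{-\alpha},\qquad\int_{j_n\le\lambda}j_n^2\,d\hat N\lesssim\lambda^{2-\alpha}.\tag{20}$$
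The last term in (19) is $O(1)$ when $\alpha>1$, and $O(n)$ by (12) when $\alpha=1$. So it is always $O(n^{1/\alpha})$, uniformly in $\lambda\ge1$.

*The convergent case.* By linearity we may take $f\ge0$. Since $g$ is monotone, $g(n)/n^{1/\alpha}\to\infty$. Let $S_n\subset I_n$ consist of the points where
$$|\log\rho|=n+i/\lceil e^{2n}\rceil,\qquad0\le i<\lceil e^{2n}\rceil .$$
Take $\lambda=ag(n)$ for a fixed $a>0$. Sum the $L^2$ norms of the increments of the first term in (19) along $S_n$. By (18) and (20), the maximal modulus of this term over $S_n$ has $L^2$ norm $\lesssim\lambda^{1-\alpha/2}$. It therefore exceeds $\lambda$ with probability $\lesssim\lambda^{-\alpha}$. By (20), the second term vanishes throughout $I_n$, outside an event of probability $\lesssim\lambda^{-\alpha}$.

These probabilities are summable, and $a$ is arbitrary. Together with Lemma 6.1, this gives
$$\max_{\varepsilon\in S_n}|D_\varepsilon f|=o(e^{-n}g(n))\quad\text{a.s.}$$
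If $\varepsilon\in I_n$ lies between the neighbors $\varepsilon'<\varepsilon''$ in $\bigcup_nS_n$, the monotonicity of $\xi_t^\varepsilon f$ gives
$$|D_\varepsilon f|\lesssim|D_{\varepsilon'}f|+|D_{\varepsilon''}f|+e^{-2n}\xi_tf .$$
This proves the first assertion.

*The divergent case.* By Cauchy's condensation test, the integral still diverges if $g(x)$ is replaced by $g(x)\vee x^{1/\alpha}$. So we may assume that $g(n)\ge n^{1/\alpha}$.

Use (19) with $\varepsilon=\varepsilon_n$ and $\lambda=\lambda_n=n^{3/(4\alpha)}$. By (2) and (20), the first term exceeds $2\lambda_n\log n$ in modulus with probability $O(n^{-2})$. A simple point process whose compensator is bounded by $c$ has two or more points with probability at most $c^2$. So two or more jumps satisfy $j_n>\lambda_n$ with probability $O(n^{-3/2})$. By the Borel–Cantelli lemma and Lemma 6.1, a.s. on $\{\xi^*\le K\}$ and for large $n$,
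$$e^nD_{\varepsilon_n}f=\int_{j_n>\lambda_n}j_n\,f_{h,z_n}\,dN+O(n^{1/\alpha}),\tag{21}$$
where the integral contains at most one jump.

It remains to find infinitely many large jumps. Here no stopping is used. Fix $a\ge1$ and $c\in(0,1)$, and for large $n$ put
$$\Gamma_n=\big\{(s,r,y):\ 1\le z_n<2,\ \ ag(n)<u_n<\overline u,\ \ |f_{h,z_n}(y)|>c\big\},$$
where $\overline u$ is taken at $\varepsilon_n$. These sets are disjoint, since $z_n/z_{n+1}=e^{d\alpha/2}>2$. The $\Pi$-measure $w_n$ of the set defined by the first two conditions is a constant multiple of $\big((ag(n))^{-\alpha}-\overline u^{\,-\alpha}\big)^+$. As $\overline u$ grows exponentially, $\sum_nw_n=\infty$.

Let $F(x)=(|x|-c)^+$, which is at most $1\{|x|>c\}$ on $[-1,1]$. By (9) and Lemma 2.2(ii), there are random variables $V_n\le\hat N\Gamma_n$ with $E|V_n-w_n\,\xi_tF(f)|=o(w_n)$. Therefore
$$\sum_{n\le k}V_n\Big/\sum_{n\le k}w_n\to\xi_tF(f)\quad\text{in }L^1 .$$
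So $\Gamma=\bigcup_n\Gamma_n$ satisfies $\hat N\Gamma=\infty$ a.s. on $\{\xi_tF(f)>0\}$.

The compensator of $\Gamma$, stopped at the $k$th jump in $\Gamma$, has mean at most $k$. Hence $\hat N\Gamma=\infty$ implies $N\Gamma=\infty$ a.s. Each $N\Gamma_n$ is finite, so infinitely many sets $\Gamma_n$ contain a jump. For large $n$, such a jump has $j_n\ge a\Phi(1)g(n)>\lambda_n$. It is then the unique jump in (21), and contributes at least $ca\Phi(1)g(n)$ in modulus. The error term in (21) is $O(g(n))$ and does not depend on $a$. Let $a\to\infty$, then $c\to0$ and $K\to\infty$. □

In particular, on $\{\xi_t|f|>0\}$, the error in the Lebesgue approximation is a.s.
$$o\big(\varepsilon^\gamma|\log\varepsilon|^a\big)\quad(d>2/\beta),\qquad o\Big(\frac{(\log|\log\varepsilon|)^a}{|\log\varepsilon|}\Big)\quad(d=2/\beta)$$
precisely when $a>1/\alpha$.
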